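\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dbl}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Anisotropic Carleson operators by heat flow]{Bounds for anisotropic Carleson operators by heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Roos' weak $(2,2)$ estimate for maximal modulations of multipliers that are invariant under anisotropic dilations. Tiles and trees are replaced by two explicit scalar energies, which we differentiate along a Gaussian heat flow in phase space. Beyond elementary Fourier analysis, the only result we quote is the Hardy--Littlewood maximal theorem.
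\end{abstract}
\subjclass[2020]{42B20, 42B25}
\keywords{Carleson operators, anisotropic dilations, heat flow, Bellman functions}

\maketitle

\section{Introduction}

Fix real numbers $\alpha_1,\dots,\alpha_n\ge1$ with sum $|\alpha|$. For $x\in\R^n$ and $t>0$ put
\[ \delta_t x=(t^{\alpha_1}x_1,\dots,t^{\alpha_n}x_n),\qquad \rho(x)=\max_{j}|x_j|^{1/\alpha_j}. \]
Given an integer $\nu\ge0$, let $\mathscr{M}^\nu$ be the space of bounded functions $m\in C^\nu(\R^n\setminus\{0\})$ such that $m\circ\delta_t=m$ for all $t>0$, with the norm
\[ \|m\|_{\mathscr{M}^\nu}=\sup_{|\kappa|\le\nu}\ \sup_{\rho(\xi)=1}|\partial^\kappa m(\xi)|. \]
We are concerned with the maximal operator
\[ \mathscr{C}_mf(x)=\sup_{N\in\R^n}\Big|\int_{\R^n}\widehat f(\xi)e^{ix\cdot\xi}m(\xi-N)\,d\xi\Big|, \]
and our purpose is to give a simple proof of the following estimate.

\begin{thm}\label{thm:main}
Let $\nu_0\ge2|\alpha|+2$ be an integer. There is a constant $C=C(\alpha,\nu_0)$ such that
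\begin{equation}\label{eqn:main}
\|\mathscr{C}_mf\|_{2,\infty}\le C\|m\|_{\mathscr{M}^{\nu_0}}\|f\|_2
\end{equation}
for all $m\in\mathscr{M}^{\nu_0}$ and all Schwartz functions $f$.
\end{thm}

As usual, \eqref{eqn:main} then extends the operator and the estimate to $L^2$ by continuity. The theorem is due to Roos \cite[Theorem 1.1]{Roo19}, who assumed that the $\alpha_j$ are integers and that $\nu_0\ge3|\alpha|+2$. The weaker hypotheses here are a by-product of the method. We do not reach the thresholds $\nu_0\ge|\alpha|+1$ and $\nu_0>|\alpha|/2$ proposed in \cite{Roo19}.

For $n=1$ the estimate contains Carleson's theorem \cite{Car66}, which was reproved by Fefferman \cite{Fef73} and by Lacey and Thiele \cite{LT00}. The isotropic case goes back to Sj\"olin \cite{Sjo71}; see also \cite{PT03}. Roos' argument follows \cite{LT00}. Fefferman's approach has since been carried over to anisotropic kernels with polynomial modulations by Becker \cite{Bec22}, and to doubling metric measure spaces in \cite{BDJST25}. Di Plinio \cite{DP26} recently gave a one-dimensional argument based on the sizes of single tiles. The proofs in \cite{Roo19,Bec22,BDJST25,DP26} all cut phase space into tiles, sort the tiles into trees, and estimate the trees as singular integrals. None of these steps occurs below.

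The work closest to ours in method is OpenAI's proof of the $L^3\times L^3\to L^{3/2}$ bound for the triangular Hilbert transform \cite{Ope26a,Ope26b}. By a known reduction (see \cite{KTZ15}), that bound implies the $L^3$ estimate for the one-dimensional Carleson operator. The idea of placing two inputs in one energy of degree $3/2$ and using its dissipation under a Gaussian flow appears there. It is implemented with the matrix energy $\operatorname{tr}(P^{3/2})$ and trace inequalities. Our energies can be regarded as scalar counterparts, which require only calculus and also handle $L^2$ data and general multipliers on $\R^n$. We use no result from those papers. We also draw on the bilinear Bellman function estimates of Nazarov and Treil \cite{NT97}, on Gaussian telescoping and superposition as in Durcik \cite{Dur15}, and on heat flow monotonicity with a variance as the dissipation, as in \cite{BCT06}. Bellman functions were applied to a Walsh form related to Carleson's theorem by Kova\v{c} \cite{Kov12}, following an unpublished argument of Nazarov.

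The proof has the following parts. In Section \ref{sec:reduction} we linearize the supremum by a function $N(y)$ on a set $E$ and write $m$ as a superposition of Gaussian multipliers. In Section \ref{sec:model} we form a single density $U$ on phase space by adding a smoothed spectrogram of $f$ to a smoothed copy of the graph of $N$ over $E$. The main observation is that the integral of $U\arctan\sqrt U$ decreases as the scale grows, at a rate that controls the frequency variance of $U$ (Section \ref{sec:variance}). A similar computation bounds a square function of the dualizing function (Section \ref{sec:cancellation}). At each scale, the model form is dominated by these two quantities (Section \ref{sec:scale}). Two elementary bounds for Gaussians are checked in Section \ref{sec:aux}.

\section{Reduction to a model operator}\label{sec:reduction}

We begin with some notation. Implicit constants depend only on $\alpha$, and in the proof of Theorem \ref{thm:main} also on $\nu_0$. We write $|x|$ for the Euclidean norm, so that $\rho(x)\le1+|x|$. The Fourier transform is $\widehat f(\eta)=\int f(x)e^{-ix\cdot\eta}dx$, and $\sigma(D)$ is the Fourier multiplier operator with symbol $\sigma$. For Schwartz functions $k,h$ we have
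\begin{equation}\label{eqn:kernel}
\widehat k\big(\delta_t(D-N)\big)h(x)=\int_{\R^n}k(v)e^{iv\cdot\delta_tN}h(x-\delta_tv)\,dv.
\end{equation}
Let
\[ \gamma(x)=(2\pi)^{-n/2}e^{-|x|^2/2},\qquad \gamma_t(x)=t^{-|\alpha|}\gamma(\delta_t^{-1}x). \]
Since $\rho(x-y)$ is a metric whose balls of radius $r$ have measure $2^nr^{|\alpha|}$, the maximal function
\[ Mh(y)=\sup_{r>0}\,r^{-|\alpha|}\int_{\rho(y-z)\le r}|h(z)|\,dz \]
satisfies $|\{Mh>1\}|\lesssim\|h\|_1$; see \cite[Ch. I.3]{Ste93}.

For $1\le j\le n$ and $u\in\R^n$, our model multiplier is
\[ p_{j,u}(\zeta)=\zeta_j^3\,e^{-4|\zeta|^2/3}e^{-iu\cdot\zeta}. \]
Let $f$ be a Schwartz function and $E\subset\R^n$ a bounded measurable set. Let $N:E\to\R^n$ be bounded and measurable, and let $g:E\to\mathbb{C}$ be measurable with $|g|\le1$. The model form at scale $t$ is
\[ \Lambda_{j,u}(t)=\int_Eg(y)\,\Big(p_{j,u}\big(\delta_t(D-N(y))\big)f\Big)(y)\,dy. \]

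\begin{thm}\label{thm:model}
If $M(|f|^2)\le1$ on $E$, then
\[ \int_0^\infty|\Lambda_{j,u}(t)|\,\frac{dt}t\lesssim(2+|u|)^{\frac32|\alpha|+1}\big(\|f\|_2^2+|E|\big). \]
\end{thm}

Sections \ref{sec:model}--\ref{sec:aux} are devoted to this estimate. Let us first see why it suffices.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $\|m\|_{\mathscr{M}^{\nu_0}}=1$. Fix a nonnegative $\chi\in C_c^\infty(\R^n\setminus\{0\})$ with $\int_0^\infty\chi(\delta_t\zeta)\frac{dt}t=1$ for $\zeta\ne0$. (Take a nonnegative bump that is positive on $\{\rho=1\}$ and divide it by the corresponding integral.) Define $c_j$ by
\[ \widehat{c_j}(\zeta)=m(\zeta)\chi(\zeta)\,\frac{\zeta_j\,e^{4|\zeta|^2/3}}{\zeta_1^4+\dots+\zeta_n^4}. \]
This function has support in a fixed compact set and has $C^{\nu_0}$ norm $\lesssim1$. Since $\nu_0>\frac32|\alpha|+1+\frac n2$, the Cauchy--Schwarz inequality and Plancherel's theorem give
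\[ \int_{\R^n}|c_j(u)|(2+|u|)^{\frac32|\alpha|+1}du\lesssim1. \]
By construction,
\[ m(\zeta)=\int_0^\infty(m\chi)(\delta_t\zeta)\,\frac{dt}t,\qquad m\chi=\sum_{j=1}^n\int_{\R^n}c_j(u)\,p_{j,u}\,du. \]
Hence, if $M(|f|^2)\le1$ on $E$, then Fubini's theorem and Theorem \ref{thm:model} yield
\begin{align*}
\Big|\int_Eg(y)\big(m(D-N(y))f\big)(y)\,dy\Big|&\le\sum_j\int_{\R^n}|c_j(u)|\int_0^\infty|\Lambda_{j,u}(t)|\,\frac{dt}t\,du\\
&\lesssim\|f\|_2^2+|E|.
\end{align*}
The integral defining $\mathscr{C}_mf$ is continuous in $N$, so the supremum may be taken over $\mathbb{Q}^n$. Given a finite subset of $\mathbb{Q}^n$, let $N(y)$ select a maximizing element and let $g$ remove the phase. Exhausting $\mathbb{Q}^n$, we obtain by monotone convergence a constant $C_0$ such that
\[ \int_E\mathscr{C}_mf\le C_0\big(\|f\|_2^2+|E|\big). \]
If $E$ is any bounded measurable subset of $\{\mathscr{C}_mf>2C_0,\ M(|f|^2)\le1\}$, it follows that $|E|\le\|f\|_2^2$. Together with the maximal theorem this shows $|\{\mathscr{C}_mf>2C_0\}|\lesssim\|f\|_2^2$. Applying this to all scalar multiples of $f$ gives \eqref{eqn:main}.
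\end{proof}

\section{Boundedness of the model operator}\label{sec:model}

Let $f,E,N,g$ be as in the definition of the model form. We may assume $|E|>0$. The quantities introduced below are functions of $(x,\xi,t)\in\R^n\times\R^n\times(0,\infty)$, and convolutions act on $x$. At scale $t$ we integrate over $(x,\xi)\in\R^{2n}$ with respect to
\[ d\lambda=t^{|\alpha|}\,dx\,d\xi. \]

We first encode $E,N,g$. For $y\in E$ write
\[ a=\delta_t^{-1}(x-y),\qquad b=\delta_t(N(y)-\xi),\qquad \omega=g(y)e^{iN(y)\cdot(y-x)}. \]
For a parameter $R\ge1$ and an expression $\varphi$ depending on $y$, set
\[ [\varphi]_R=\int_E\varphi\,\gamma_{Rt}(x-y)\,e^{-|b|^2}dy,\qquad [\varphi]=[\varphi]_1. \]
We define
\[ \mu=[1],\qquad A_j=[a_j\omega],\qquad A=(A_1,\dots,A_n). \]
Note that $0<\mu\le1$. This function is a Gaussian version of the mass of a tile.

Next we encode $f$ by its wave packet transform
\begin{equation}\label{eqn:F}
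F(x,\xi,t)=(2\pi)^{-n}\int_{\R^n}\widehat f(\eta)\,e^{ix\cdot\eta}\,e^{-|\delta_t(\eta-\xi)|^2/2}\,d\eta.
\end{equation}
Let $F_j$ and $F_{jj}$ be the same integral with the factor $t^{\alpha_j}(\eta_j-\xi_j)$ inserted once and twice, respectively. The \emph{joint density} is
\[ U=S+[1]_R,\qquad\text{where }S=\gamma_{Rt}*|F|^2. \]
It is positive, and by Plancherel's theorem
\begin{equation}\label{eqn:total}
\int U\,d\lambda=\pi^{n/2}\big(\|f\|_2^2+|E|\big)\qquad\text{for every }t>0.
\end{equation}
Its \emph{frequency variance} is $V=V_1+\dots+V_n$, where
\begin{equation}\label{eqn:V}
V_j=\min_{s\in\R}\Big(\gamma_{Rt}*|F_j-sF|^2+[(b_j-s)^2]_R\Big).
\end{equation}
We denote the minimizing $s$ by $\beta_j=\beta_j(x,\xi,t)$ and write $\beta=(\beta_1,\dots,\beta_n)$. Thus $V$ measures how far the local frequencies of $f$ and the local values of $N$ are from one common frequency.

\begin{lemma}[Variance lemma]\label{lemma:variance}
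Uniformly in $R\ge1$,
\[ \int_0^\infty\!\!\int\frac{\sqrt U}{1+U}\,V\,d\lambda\,\frac{dt}t\lesssim\|f\|_2^2+|E|. \]
\end{lemma}

\begin{lemma}[Cancellation lemma]\label{lemma:cancellation}
We have
\[ \int_0^\infty\!\!\int\frac{|A|^2}{\sqrt\mu}\,d\lambda\,\frac{dt}t\lesssim|E|. \]
\end{lemma}

\begin{lemma}[Single scale estimate]\label{lemma:scale}
Suppose that $M(|f|^2)\le1$ on $E$ and let $R=2+|u|$. Then for every $t>0$,
\[ |\Lambda_{j,u}(t)|\lesssim R^{\frac32|\alpha|+1}\int\Big(\frac{\sqrt U}{1+U}\,V+\frac{|A|^2}{\sqrt\mu}\Big)\,d\lambda. \]
\end{lemma}

Theorem \ref{thm:model} follows by integrating Lemma \ref{lemma:scale} against $dt/t$ and applying the other two lemmas. The three lemmas are proved, in this order, in the next three sections.

We record two auxiliary estimates, whose proofs are postponed to Section \ref{sec:aux}. Under the hypotheses of Lemma \ref{lemma:scale}, every $\varphi\ge0$ satisfies
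\begin{equation}\label{eqn:compare}
(1+U)^2\,[(1+|a|)\varphi]\lesssim R^{|\alpha|}[\varphi]_R,
\end{equation}
and the shifted Gaussian $\ell(v)=\gamma(v-u)$ satisfies
\begin{equation}\label{eqn:shift}
\int_{\R^n}(1+|v|)^2\big(\ell(v)^2+|\nabla\ell(v)|^2\big)\frac{dv}{\gamma_R(v)}\lesssim R^{|\alpha|+2}.
\end{equation}

\section{Proof of the variance lemma}\label{sec:variance}

We use the normalized derivatives
\[ X_j=t^{\alpha_j}\partial_{x_j},\qquad Y_j=t^{-\alpha_j}\partial_{\xi_j}. \]
Differentiating under the integral sign in \eqref{eqn:F} gives
\begin{equation}\label{eqn:dF}
\begin{gathered}
X_jF=iF_j+it^{\alpha_j}\xi_jF,\qquad X_jF_j=iF_{jj}+it^{\alpha_j}\xi_jF_j,\\
Y_jF=F_j,\qquad Y_jF_j=F_{jj}-F,\qquad t\partial_tF=-\textstyle\sum_j\alpha_jF_{jj}.
\end{gathered}
\end{equation}
The first line implies
\begin{equation}\label{eqn:XF}
X_j|F|^2=-2\Im(\overline FF_j),\qquad X_j^2|F|^2=2|F_j|^2-2\Re(\overline FF_{jj}).
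\end{equation}
We use this to eliminate $F_{jj}$, and list the resulting formulas next to their analogues for $e^{-|b|^2}$:
\begin{align*}
Y_j|F|^2&=2\Re(\overline FF_j), & Y_je^{-|b|^2}&=2b_je^{-|b|^2},\\
Y_j^2|F|^2&=4|F_j|^2-2|F|^2-X_j^2|F|^2, & Y_j^2e^{-|b|^2}&=(4b_j^2-2)e^{-|b|^2},\\
t\partial_t|F|^2&=\textstyle\sum_j\alpha_j(X_j^2|F|^2-2|F_j|^2), & t\partial_te^{-|b|^2}&=-2\textstyle\sum_j\alpha_jb_j^2e^{-|b|^2}.
\end{align*}
Put $T_j=\gamma_{Rt}*|F_j|^2+[b_j^2]_R$. By the first row, the expression minimized in \eqref{eqn:V} equals $T_j-sY_jU+s^2U$, so
\begin{equation}\label{eqn:Vformula}
\beta_j=\frac{Y_jU}{2U},\qquad V_j=T_j-\frac{(Y_jU)^2}{4U}.
\end{equation}
The other two rows and the heat equation $t\partial_t\gamma_{Rt}=\sum_j\alpha_jR^{2\alpha_j}X_j^2\gamma_{Rt}$ give
\begin{align}
Y_j^2U&=4T_j-2U-X_j^2S,\label{eqn:YU}\\
t\partial_tU&=\sum_j\alpha_j\big(R^{2\alpha_j}X_j^2U+X_j^2S-2T_j\big).\label{eqn:tU}
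\end{align}
Finally, $\Im(\overline FF_j)=\Im(\overline F(F_j-sF))$ for real $s$. Taking $s=\beta_j(x,\xi,t)$, we see from \eqref{eqn:XF} and the Cauchy--Schwarz inequality that
\begin{equation}\label{eqn:XS}
|X_jS|\le2\sqrt{UV_j}.
\end{equation}

Now let $h(U)=\arctan\sqrt U$ and $\Phi(U)=Uh(U)$. Then
\[ h'=\frac1{2\sqrt U(1+U)},\qquad \Phi'=h+Uh',\qquad \Phi''=\frac{h'}2+\frac{h'}{1+U}. \]
Consider the energy
\[ \mathcal{E}(t)=\int\Phi(U)\,d\lambda. \]
The functions $S,U,T_j,\partial_tU$ are Schwartz in $(x,\xi)$, locally uniformly in $t$. Being nonnegative with bounded second derivatives, $U$ satisfies $|\nabla U|=O(\sqrt U)$ for fixed $t$. So $h(U)$ and $\Phi'(U)$ are bounded and have bounded gradients. This justifies the differentiation and the integrations by parts that follow.

By \eqref{eqn:tU}, and because $d\lambda$ contains the factor $t^{|\alpha|}$,
\[ t\mathcal{E}'(t)=\sum_j\alpha_j\int\Big(\Phi'\cdot\big(R^{2\alpha_j}X_j^2U+X_j^2S-2T_j\big)+Uh\Big)\,d\lambda. \]
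To the $j$th integrand we add the following function, which has integral zero and which we expand by \eqref{eqn:YU}:
\[ \tfrac12Y_j\big(h(U)Y_jU\big)=\tfrac12h'\cdot(Y_jU)^2+h\cdot\big(2T_j-U-\tfrac12X_j^2S\big). \]
In view of \eqref{eqn:Vformula}, the sum is
\[ R^{2\alpha_j}\Phi'X_j^2U+\big(\Phi'-\tfrac12h\big)X_j^2S-2Uh'V_j. \]
An integration by parts in $x_j$ turns this into
\[ -R^{2\alpha_j}\Phi''\cdot(X_jU)^2-\frac{h'}{1+U}\,X_jU\,X_jS-2Uh'V_j. \]
By \eqref{eqn:XS} we have $|X_jU\,X_jS|\le(X_jU)^2+UV_j$. Since $h'/(1+U)$ is at most $\Phi''$ and at most $h'$, the last display is at most $-Uh'V_j$. As $\alpha_j\ge1$, we have shown that
\[ t\mathcal{E}'(t)\le-\frac12\int\frac{\sqrt U}{1+U}\,V\,d\lambda. \]
By \eqref{eqn:total}, $0\le\mathcal{E}(t)\lesssim\|f\|_2^2+|E|$ for all $t$. Integrating against $dt/t$ proves Lemma \ref{lemma:variance}.

\section{Proof of the cancellation lemma}\label{sec:cancellation}

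Let $\dbl{\cdot}$ denote the average $[\cdot]$ taken in two variables $y,y'\in E$, and let $a',b',\omega'$ be the quantities $a,b,\omega$ evaluated at $y'$. Put
\[ \overline b_j=[b_j]/\mu,\qquad Q_j=\dbl{(b_j-b_j')^2}=2\mu\,[(b_j-\overline b_j)^2]. \]
For $f=0$ and $R=1$ we have $U=\mu\le1$ and $V_j=[(b_j-\overline b_j)^2]$. This case of Lemma \ref{lemma:variance} says that
\begin{equation}\label{eqn:Q}
\int_0^\infty\!\!\int\frac{Q_j}{\sqrt\mu}\,d\lambda\,\frac{dt}t\lesssim|E|.
\end{equation}
We may therefore treat $Q_j$ as an error term. Define
\[ k=1+\Re(\omega\overline{\omega'}),\qquad W=\dbl{k}=\mu^2+|[\omega]|^2,\qquad \mathcal{I}(t)=\frac43\int W^{3/4}d\lambda. \]
Then $0\le k\le2$ and $\mu^2\le W\le2\mu^2$, so $0\le\mathcal{I}(t)\lesssim\int\mu\,d\lambda\lesssim|E|$. The function $k$ is independent of $\xi$ and $t$. Since $X_j(\omega\overline{\omega'})=-i(b_j-b_j')\omega\overline{\omega'}$, it satisfies
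\begin{equation}\label{eqn:k}
|X_j^2k|\le(b_j-b_j')^2.
\end{equation}
Because $E$ and $N$ are bounded, every integrand below is bounded by a polynomial in $(x,\xi)$ times $\mu^{3/2}$, locally uniformly in $t$, and $\mu$ has Gaussian decay. So we may again differentiate and integrate by parts freely.

The logarithmic derivative of the weight $\gamma_t(x-y)e^{-|b|^2}$ with respect to $t\partial_t$ is $\sum_j\alpha_j(a_j^2-1-2b_j^2)$. Using $k\ge0$ and $2b_j^2+2b_j'^2\ge(b_j+b_j')^2$, we obtain
\begin{equation}\label{eqn:dI}
t\mathcal{I}'(t)\le\sum_j\alpha_j\int W^{-1/4}\big(\mathbf{I}_j+\mathbf{II}_j\big)\,d\lambda,
\end{equation}
where
\[ \mathbf{I}_j=\dbl{(a_j^2+a_j'^2-2)k},\qquad \mathbf{II}_j=\tfrac43W-\dbl{(b_j+b_j')^2k}. \]
We estimate these two terms for a fixed $j$, and drop $j$ from the notation. In particular $a,b,A$ now stand for $a_j,b_j,A_j$.

We start with the spatial term. Let
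\[ P=-\dbl{(a+a')k},\qquad \widetilde P=\dbl{Xk},\qquad B=\dbl{aa'k}=[a]^2+|A|^2. \]
Since $X\gamma_t(x-y)=-a\gamma_t(x-y)$ and $Xa=1$, the product rule gives
\[ XW=P+\widetilde P,\qquad X(P-\widetilde P)=\dbl{((a+a')^2-2)k}-\dbl{X^2k}. \]
By \eqref{eqn:k} it follows that $\mathbf{I}\le X(P-\widetilde P)+Q-2B$. Moreover $P=-2\mu[a]-2\Re(A\overline{[\omega]})$, so $P^2\le4WB$ by the Cauchy--Schwarz inequality. Integrating by parts,
\[ \int W^{-1/4}X(P-\widetilde P)\,d\lambda=\frac14\int W^{-5/4}(P^2-\widetilde P^2)\,d\lambda\le\int W^{-1/4}B\,d\lambda. \]
As $B\ge|A|^2$, we conclude that
\begin{equation}\label{eqn:I}
\int W^{-1/4}\,\mathbf{I}\,d\lambda\le\int W^{-1/4}\big(Q-|A|^2\big)\,d\lambda.
\end{equation}

We turn to the frequency term. Let $L=\dbl{(b+b')k}$ and $K=\dbl{(b+b')^2k}$, so that $\mathbf{II}=\frac43W-K$. Since $Yb=-1$, we have $YW=2L$ and $YL=2K-2W$. Therefore
\[ W^{-1/4}\,\mathbf{II}+\tfrac23Y\big(W^{-1/4}L\big)=\tfrac13W^{-1/4}\big(K-L^2/W\big). \]
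The last factor is again a variance:
\[ K-L^2/W=\min_{s\in\R}\,\dbl{(b+b'-s)^2k}\le2\dbl{(b+b'-2\overline b)^2}=2Q. \]
Hence
\begin{equation}\label{eqn:II}
\int W^{-1/4}\,\mathbf{II}\,d\lambda\le\frac23\int W^{-1/4}Q\,d\lambda.
\end{equation}

Restoring the index $j$ and combining \eqref{eqn:dI}, \eqref{eqn:I} and \eqref{eqn:II}, we get
\[ \sum_j\alpha_j\int W^{-1/4}|A_j|^2\,d\lambda\le-t\mathcal{I}'(t)+\frac53\sum_j\alpha_j\int W^{-1/4}Q_j\,d\lambda. \]
Now integrate against $dt/t$. Since $W^{-1/4}$ is comparable to $\mu^{-1/2}$ and $0\le\mathcal{I}\lesssim|E|$, Lemma \ref{lemma:cancellation} follows from \eqref{eqn:Q}.

\section{Proof of the single scale estimate}\label{sec:scale}

Fix $j,u,t$, and recall that $\ell(v)=\gamma(v-u)$. Our first step is to express the model form in terms of $F$. Completing the square shows that
\[ \int_{\R^n}e^{-|b|^2-|\zeta+b|^2/2}\,db=(2\pi/3)^{n/2}e^{-|\zeta|^2/3}. \]
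Thus, with a constant $c$ depending only on $n$,
\begin{equation}\label{eqn:factor}
p_{j,u}(\zeta)=c\int_{\R^n}e^{-|b|^2}\;\widehat{\partial_j\gamma}(\zeta)\;\widehat{\partial_j^2\ell}(\zeta)\;e^{-|\zeta+b|^2/2}\,db.
\end{equation}
For fixed $y\in E$ we substitute $\zeta=\delta_t(D-N(y))$ and $b=\delta_t(N(y)-\xi)$, so that $db=t^{|\alpha|}d\xi$. We apply the three multipliers in \eqref{eqn:factor} to $f$, from right to left.

The first one maps $f$ to $F(\cdot,\xi,t)$, because $\zeta+b=\delta_t(D-\xi)$. By \eqref{eqn:kernel}, the second maps this to the function whose value at $x$ is $\Theta(b-\beta)$, where
\[ \Theta(d)=\int_{\R^n}\partial_j^2\ell(v)\,e^{iv\cdot d}H(v)\,dv,\qquad H(v)=e^{iv\cdot(\beta+\delta_t\xi)}F(x-\delta_tv,\xi,t). \]
Here $\beta=\beta(x,\xi,t)$. The functions $H$ and $\Theta$ depend on $(x,\xi,t)$ but not on $y$. By \eqref{eqn:kernel} again, the third multiplier, evaluated at $y$, is integration in $x$ against $a_j\gamma_t(x-y)e^{iN(y)\cdot(y-x)}$. Multiplying by $g(y)$ and integrating over $E$, we arrive at
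\begin{equation}\label{eqn:rep}
\Lambda_{j,u}(t)=c\int\big[a_j\omega\,\Theta(b-\beta)\big]\,d\lambda.
\end{equation}
All integrals converge absolutely, since $F$ is bounded.

Next we estimate $\Theta$ at a fixed point $(x,\xi)$. By \eqref{eqn:dF}, $|\partial_jH(v)|$ is the value of $|F_j-\beta_jF|$ at $x-\delta_tv$, with $\beta_j$ held fixed. Hence
\begin{equation}\label{eqn:H}
\int|H|^2\gamma_R\,dv\le U,\qquad \int|\partial_jH|^2\gamma_R\,dv\le V.
\end{equation}
Two integrations by parts give
\[ \Theta(d)=-\int\partial_j\ell\;e^{iv\cdot d}\,\partial_jH\,dv+id_j\int\ell\,e^{iv\cdot d}\,(\partial_jH+id_jH)\,dv. \]
We use $|e^{iv\cdot d}-1|\le|v||d|$ and the Cauchy--Schwarz inequality with \eqref{eqn:shift} and \eqref{eqn:H}. This yields
\begin{equation}\label{eqn:Theta}
\begin{aligned}
|\Theta(0)|&\lesssim R^{\frac12|\alpha|+1}\sqrt V,\\
|\Theta(d)-\Theta(0)|&\lesssim R^{\frac12|\alpha|+1}\big(|d|\sqrt V+|d|^2\sqrt U\big).
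\end{aligned}
\end{equation}

Now let $d=b-\beta$. Since $\Theta(0)$ does not depend on $y$, we have
\[ [a_j\omega\,\Theta(d)]=A_j\Theta(0)+\big[a_j\omega\,(\Theta(d)-\Theta(0))\big]. \]
By \eqref{eqn:Theta}, the integrand in \eqref{eqn:rep} is therefore at most a constant times
\begin{equation}\label{eqn:three}
R^{\frac12|\alpha|+1}\Big(|A|\sqrt V+\big[|a||d|\big]\sqrt V+\big[|a||d|^2\big]\sqrt U\Big).
\end{equation}
By definition $[1]_R\le U$ and $[|d|^2]_R\le V$, and so $[|d|]_R\le\sqrt{UV}$. It follows from \eqref{eqn:compare} that the last two terms in the parentheses are
\[ \lesssim R^{|\alpha|}\frac{\sqrt U}{(1+U)^2}\,V\le R^{|\alpha|}\frac{\sqrt U}{1+U}\,V. \]
For the first term, \eqref{eqn:compare} with $\varphi=1$ gives $\sqrt\mu\lesssim R^{|\alpha|/2}\sqrt U/(1+U)$, whence
\[ |A|\sqrt V\le\frac{|A|^2}{\sqrt\mu}+\sqrt\mu\,V\lesssim\frac{|A|^2}{\sqrt\mu}+R^{\frac12|\alpha|}\frac{\sqrt U}{1+U}\,V. \]
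Inserting these bounds into \eqref{eqn:three} and integrating proves Lemma \ref{lemma:scale}.

\section{Proofs of auxiliary estimates}\label{sec:aux}

\begin{proof}[Proof of \eqref{eqn:compare}]
By \eqref{eqn:kernel} and Jensen's inequality, $|F|^2\le\gamma_t*|f|^2$. Comparing variances in each coordinate shows that $\gamma_{Rt}*\gamma_t\le2^{|\alpha|}\gamma_s$ with $s=2Rt$. As $\gamma\lesssim(1+\rho)^{-|\alpha|-1}$, we get
\[ S\lesssim\gamma_s*|f|^2(x)\lesssim\sum_{k\ge0}2^{-k}(2^ks)^{-|\alpha|}\int_{\rho(x-z)\le2^ks}|f(z)|^2dz. \]
Let $y\in E$. Since $\rho(x-y)=t\rho(a)\le s\rho(a)$, the $k$th ball is contained in the ball of radius $2^ks(1+\rho(a))$ about $y$. From $M(|f|^2)(y)\le1$ we obtain
\[ U\le1+S\lesssim(1+|a|)^{|\alpha|}. \]
On the other hand, $R\ge2$ implies $|\delta_R^{-1}a|\le|a|/2$, and thus
\[ \gamma_t(x-y)\le R^{|\alpha|}e^{-3|a|^2/8}\gamma_{Rt}(x-y). \]
The last two displays give $(1+U)^2(1+|a|)\gamma_t(x-y)\lesssim R^{|\alpha|}\gamma_{Rt}(x-y)$. Multiply by $\varphi e^{-|b|^2}$ and integrate over $y\in E$.
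\end{proof}

\begin{proof}[Proof of \eqref{eqn:shift}]
Write $v=u+w$. Since $R=2+|u|$, we have $1+|v|\le R(1+|w|)$ and $|\delta_R^{-1}v|\le|v|/R\le1+|w|/2$. The second inequality implies $1/\gamma_R(v)\lesssim R^{|\alpha|}e^{|w|^2/4}$. So the integrand in \eqref{eqn:shift} is
\[ \lesssim R^{|\alpha|+2}(1+|w|)^4e^{-3|w|^2/4}, \]
and integration in $w$ finishes the proof.
\end{proof}

\end{document}
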